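\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mt}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Om}{\mathcal{O}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Mm}{\mathcal{M}}

\begin{document}

\title{A direct computation of the Cox ring of a spherical embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

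\begin{abstract}
Gagliardi proved that the Cox ring of an embedding of a spherical
homogeneous space $G/H$ is defined by homogenized equations of $G/H$,
and that it is factorial when $H$ is connected.
We derive both statements from the definition of the Cox ring by a short
calculation in a Laurent polynomial ring over $\Gamma(G/H,\Om_{G/H})$.
The proof uses no Luna--Vust theory, no ambient toric variety,
no wonderful completion, and no group action on the Cox ring.
\end{abstract}

\maketitle

\section*{Introduction}

The ground field is $\C$, and varieties are irreducible.

We start from the usual construction of the Cox ring of a normal variety
$Y$ with only constant invertible functions and with finitely generated
class group. Take a finitely generated group $K$ of Weil divisors which maps
onto $\Cl(Y)$, and form the $K$-graded algebra
\begin{align*}
\Sm_K \coloneqq \bigoplus_{D \in K} \Gamma(Y, \Om_Y(D)).
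\end{align*}
Choose rational functions $\varphi_1, \ldots, \varphi_m$ whose divisors
are a basis of the group $K^0$ of principal divisors in $K$, and let
$\tau_k \in \Sm_K$ be $\varphi_k$ placed in degree $-\dv \varphi_k$. The
\emph{Cox ring} is
\begin{align}
\label{eq:cox}
\Rm(Y) \coloneqq \Sm_K/(\tau_1 - 1, \ldots, \tau_m - 1).
\end{align}
It is graded by $K/K^0 = \Cl(Y)$, and different choices give isomorphic
graded rings (cf.~\cite[Section~1.4]{adhl} or \cite[Section~3]{arz}).

For toric varieties this ring is a polynomial ring \cite{cox}.
For spherical varieties, Brion \cite{brion} obtained it by base change from
the Cox ring of a wonderful variety. Gagliardi \cite{gag} then found a
presentation in terms of the equations of the open orbit, which he proved by
constructing a suitable embedding into a toric variety.
Our purpose is to give a simpler proof of Gagliardi's theorem.

Here is the setting. Let $G = G^{ss} \times C$ be the product of a simply
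connected semisimple group and a torus; every connected reductive group has
a finite cover of this form. Let $X = G/H$ be \emph{spherical}, which means
that a Borel subgroup $B$ has a dense orbit in $X$. Until
Section~\ref{sec:general} we suppose that $\Cl(X) = 0$.
Then $A \coloneqq \Gamma(X, \Om_X)$ is a factorial ring with
fraction field $\C(X)$.

The $B$-stable prime divisors $D_1, \ldots, D_r$ of $X$ are called
\emph{colors}. Pick $f_i \in A$ with $\dv f_i = D_i$, and let
$f_i = f_{i1}, \ldots, f_{is_i}$ be translates of $f_i$ forming a basis of
the $G$-module $V_i$ generated by $f_i$. Let $g_1, \ldots, g_m$ represent a
basis of the lattice $A^*/\C^*$. The symmetric algebra of
$V \coloneqq V_1 \oplus \dots \oplus V_r$ is a polynomial ring
$S(V) = \C[S_{ij}]$. We write $\I(X)$ for the kernel of
\begin{align*}
\Phi \colon \C[Z] \coloneqq S(V)[T_1^{\pm 1}, \ldots, T_m^{\pm 1}] \to A,
\qquad S_{ij} \mapsto f_{ij}, \quad T_k \mapsto g_k.
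\end{align*}
Let $\Mm$ be the lattice of weights of $B$-eigenvectors in $\C(X)$.
We grade $\C[Z]$ by $\Mm$, giving $S_{ij}$ the weight of $f_i$ and $T_k$
the weight of $g_k$, and we write $p = \sum_\mu p^{(\mu)}$ for the
decomposition into homogeneous components.

An \emph{embedding} of $X$ is a normal $G$-variety $Y$ containing $X$ as an
open orbit. Let $Y_1, \ldots, Y_n$ be the prime divisors in
$Y \setminus X$, and let $\nu_l$ be the order of vanishing along $Y_l$.
These are $G$-invariant valuations of $\C(X)$. A $B$-eigenvector
$\varphi \in \C(X)$ is determined up to a scalar by its weight $\mu$, so
$\langle u_l, \mu \rangle \coloneqq \nu_l(\varphi)$ defines
$u_l \in \Hom(\Mm, \Z)$. This vector is primitive
(Remark~\ref{rem:primitive}). We abbreviate
\begin{align*}
\nu \coloneqq (\nu_1, \ldots, \nu_n), \qquad
u(\mu) \coloneqq (\langle u_1, \mu \rangle, \ldots, \langle u_n, \mu \rangle),
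\qquad W^a \coloneqq W_1^{a_1} \cdots W_n^{a_n},
\end{align*}
where $W_1, \ldots, W_n$ are new variables. Inequalities and minima in $\Z^n$
are taken componentwise. For $0 \ne p \in \C[Z]$ put
\begin{align*}
\ord(p) \coloneqq \min\{u(\mu) ; p^{(\mu)} \ne 0\}, \qquad
p^\alpha \coloneqq \sum_{\mu} p^{(\mu)} W^{u(\mu) - \ord(p)}.
\end{align*}
The \emph{homogenization} $p^h \in S(V)[W_1, \ldots, W_n]$ results from
$p^\alpha$ by setting every $T_k$ equal to $1$.

\begin{mt}[Gagliardi]
For every embedding $Y$ of $X$ with $\Gamma(Y, \Om_Y^*) = \C^*$ there is an
isomorphism
\begin{align*}
\Rm(Y) \cong S(V)[W_1, \ldots, W_n] \big/ \big(p^h ; 0 \ne p \in \I(X)\big)
\end{align*}
under which $S_{ij}$ has degree $[D_i]$ and $W_l$ has degree $[Y_l]$.
This ring is factorial whenever $H$ is connected.
\end{mt}

The idea is to apply \eqref{eq:cox} with the group $K$ generated by the
$Y_l$. Then $\Sm_K$ is a Rees algebra inside
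$A[W_1^{\pm 1}, \ldots, W_n^{\pm 1}]$, and $G$ acts on it through the
coefficients. Its generators can be read off from highest weight vectors,
its relations are the $p^\alpha$, and the substitution $T_k = 1$ is the
quotient in \eqref{eq:cox}.

Section~\ref{sec:rees} computes this Rees algebra, and
Section~\ref{sec:proof} deduces the Main Theorem. In
Section~\ref{sec:general} the same computation gives Gagliardi's extension to
$\Cl(X) \ne 0$. Section~\ref{sec:examples} contains two examples.
Section~\ref{sec:comparison} explains what is taken from earlier proofs and
what is no longer needed.

\section{The Rees algebra $R$}
\label{sec:rees}

We use two standard facts about algebraic groups.
\begin{enumerate}
\item[(F1)] A rational $G$-module, such as a $G$-stable subspace of $A$, is
spanned by the $G$-translates of its $B$-eigenvectors. Indeed, it is a sum of
simple modules, each of which has a highest weight vector.
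\item[(F2)] When a connected linear algebraic group acts on a variety, every
invertible regular function is an eigenvector
(Rosenlicht, cf.~\cite[Proposition~1.3]{kkv}).
\end{enumerate}
By (F2), the $g_k$ are $G$-eigenvectors, and their weights form a basis of
the kernel of the restriction map of character groups $\X(G) \to \X(H)$.
By (F2) for the open $B$-orbit, the $f_i$ are $B$-eigenvectors.
Conversely, the divisor of a $B$-eigenvector in $A$ is a nonnegative
combination of colors. Every such eigenvector is therefore a scalar multiple
of a monomial
\begin{align}
\label{eq:monomial}
f^d g^e = f_1^{d_1} \cdots f_r^{d_r} g_1^{e_1} \cdots g_m^{e_m},
\qquad d \in \Z_{\ge 0}^r, \quad e \in \Z^m.
\end{align}

In this section $\nu_1, \ldots, \nu_n \colon \C(X)^* \to \Z$ may be any
$G$-invariant valuations which are trivial on $\C^*$. The definitions of
$u$, $p^\alpha$, and $p^h$ remain the same. With the convention
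$\nu_l(0) = \infty$, set
\begin{align*}
L(a) \coloneqq \{\varphi \in A ; \nu(\varphi) + a \ge 0\}, \qquad
R \coloneqq \bigoplus_{a \in \Z^n} L(a) W^a.
\end{align*}
Then $R$ is a subring of $E \coloneqq A[W_1^{\pm 1}, \ldots, W_n^{\pm 1}]$,
stable under the action of $G$ on coefficients. Define a homomorphism
$\Psi \colon \C[Z][W_1, \ldots, W_n] \to E$ by
\begin{align*}
S_{ij} \mapsto f_{ij} W^{-\nu(f_i)}, \qquad
T_k \mapsto \tau_k \coloneqq g_k W^{-\nu(g_k)}, \qquad
W_l \mapsto W_l.
\end{align*}
Equivalently, for $p \in \C[Z]$ homogeneous of degree $\mu$ and $b \ge 0$,
\begin{align}
\label{eq:psi}
\Psi(p W^b) = \Phi(p) W^{b - u(\mu)}.
\end{align}

\begin{prop}
\label{prop:image}
The image of $\Psi$ is $R$.
\end{prop}

\begin{proof}
The image is the algebra generated by the subspaces $V_i W^{-\nu(f_i)}$,
$\C\tau_k^{\pm 1}$, and $\C W_l$. Hence it is $G$-stable, and it lies in $R$
because $\nu(f_{ij}) = \nu(f_i)$. By (F1) applied to $L(a)$, it remains to
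show that the image contains $\varphi W^a$ when $\varphi = f^d g^e \in L(a)$
is a monomial \eqref{eq:monomial}. In this case $a + \nu(\varphi) \ge 0$ and
\[
\varphi W^a
= \Psi\big(S_{11}^{d_1} \cdots S_{r1}^{d_r} \, T^e \, W^{a + \nu(\varphi)}\big).
\qedhere
\]
\end{proof}

\begin{prop}
\label{prop:kernel}
The kernel of $\Psi$ is generated by the $p^\alpha$ with
$0 \ne p \in \I(X)$.
\end{prop}

\begin{proof}
These elements lie in the kernel, since
$\Psi(p^\alpha) = \Phi(p) W^{-\ord(p)}$ by \eqref{eq:psi}.
For the converse, give the element $pW^b$ in \eqref{eq:psi} the degree
$b - u(\mu) \in \Z^n$. Then $\Psi$ is graded, so its kernel is spanned by
homogeneous elements. Let $F \ne 0$ be one of them, of degree $a$, and put
$p \coloneqq F|_{W = 1}$. Then
\[
F = \sum_\mu p^{(\mu)} W^{a + u(\mu)} = W^{a + \ord(p)} p^\alpha.
\]
We have $a + \ord(p) \ge 0$ because $F$ is a polynomial in the $W_l$, and
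$p \in \I(X)$ because $0 = \Psi(F) = \Phi(p) W^a$.
\end{proof}

\begin{prop}
\label{prop:ufd}
The ring $R$ is factorial, and $\tau_1, \ldots, \tau_m$ represent a basis of
$R^*/\C^*$.
\end{prop}

\begin{proof}
By Gauss's lemma, the formula
$\nu_l(\sum_a \varphi_a W^a) \coloneqq \min_a (\nu_l(\varphi_a) + a_l)$
extends $\nu_l$ to a valuation on $E$. We have
$R = \{F \in E ; \nu(F) \ge 0\}$ and $\nu(W^a) = a$. With
$P \coloneqq \{F \in E ; \nu(F) = 0\}$, this gives decompositions of
multiplicative monoids
\[
E \setminus \{0\} = P \times \{W^a ; a \in \Z^n\}, \qquad
R \setminus \{0\} = P \times \{W^a ; a \ge 0\}.
\]
A domain is factorial exactly when its nonzero elements modulo units form a
free commutative monoid. Since $E$ is factorial, the first decomposition
shows that $P/P^*$ is free, and then the second shows that $R$ is factorial.
Finally, $R^* = P^* = P \cap E^*$, and a unit $c g^e W^a$ of $E$, where
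$c \in \C^*$, lies in $P$ exactly when it equals $c\tau^e$.
\end{proof}

\begin{remark}
\label{rem:primitive}
In \cite{gag}, the vector $u_l$ is normalized to be primitive. This agrees
with our convention whenever $\nu_l$ maps onto $\Z$. Indeed, for
$0 \ne \varphi \in A$, (F1) shows that the $G$-module
$\{\psi \in A ; \nu_l(\psi) \ge \nu_l(\varphi)\}$ contains a $B$-eigenvector
of value exactly $\nu_l(\varphi)$. So $u_l$ and $\nu_l$ have the same image.
\end{remark}

\section{Proof of the Main Theorem}
\label{sec:proof}

Now let $\nu_l$ be the order of vanishing along $Y_l$.

\begin{proof}[Proof of the presentation]
The group $K \coloneqq \Z Y_1 \oplus \dots \oplus \Z Y_n$ maps onto $\Cl(Y)$
because $\Cl(X) = 0$. By definition
$\Gamma(Y, \Om_Y(\sum_l a_l Y_l)) = L(a)$, so $\Sm_K = R$.
The principal divisors in $K$ are the divisors of the units of $A$.
As $\Gamma(Y, \Om_Y^*) = \C^*$, the divisors of $g_1, \ldots, g_m$ form a basis
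of $K^0$. Thus the $\tau_k$ of Section~\ref{sec:rees} may be used in
\eqref{eq:cox}, and Propositions~\ref{prop:image} and~\ref{prop:kernel} give
\begin{align*}
\Rm(Y) &\cong R/(\tau_1 - 1, \ldots, \tau_m - 1) \\
&\cong S(V)[W_1, \ldots, W_n] \big/ \big(p^h ; 0 \ne p \in \I(X)\big).
\end{align*}
The $K$-degree of $W_l$ is $Y_l$. That of $\Psi(S_{ij})$ is
$-\sum_l \nu_l(f_i) Y_l = D_i - \dv_Y f_i$, where $D_i$ also denotes its
closure in $Y$. The class of this divisor is $[D_i]$.
\end{proof}

\begin{proof}[Proof of factoriality]
Let $H$ be connected. Then $\X(H)$ is torsion-free, so the weights of
$g_1, \ldots, g_m$ extend to a basis of $\X(G) = \X(C)$. Decompose $R$ into
weight spaces for $C$, and retain the first $m$ coordinates of each weight
in this basis. This is a $\Z^m$-grading of $R$ in which the unit $\tau^e$ has
degree $e$. Hence $R$ is the Laurent polynomial ring
$R_0[\tau_1^{\pm 1}, \ldots, \tau_m^{\pm 1}]$ over its part of degree zero, and
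\[
R/(\tau_1 - 1, \ldots, \tau_m - 1) \cong R_0.
\]
By Proposition~\ref{prop:ufd}, a nonzero nonunit of $R_0$ is a product of
primes of $R$. These are homogeneous, so after multiplication by suitable
$\tau^e$ they lie in $R_0$, where they are still prime. Thus $R_0$ is
factorial.
\end{proof}

\section{Extension to arbitrary spherical homogeneous spaces}
\label{sec:general}

Following \cite[Section~3]{gag}, we use bold letters for a spherical
homogeneous space $\bm{X} = \bm{G}/\bm{H}$ with arbitrary class group, where
$\bm{G} = \bm{G}^{ss} \times \bm{C}$ is as before, with Borel subgroup
$\bm{B}$. Let $\bm{D}_1, \ldots, \bm{D}_r$ be its colors. Let $\bm{Y}$ be an
embedding with only constant invertible functions, let
$\bm{Y}_1, \ldots, \bm{Y}_n$ be the prime divisors in
$\bm{Y} \setminus \bm{X}$, and let $\bm{\nu}_1, \ldots, \bm{\nu}_n$ be their
valuations.

The statement involves an auxiliary homogeneous space. The pullback of
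$\bm{D}_i$ to $\bm{G}$ has a $\bm{C}$-invariant equation $\bm{f}_i$, and
$\bm{f}_i(xh) = \chi_i(h) \bm{f}_i(x)$ for a character $\chi_i$ of $\bm{H}$
(cf.~\cite[4.1]{brion}). Put $Q \coloneqq (\C^*)^r$ and
\begin{align*}
G \coloneqq \bm{G} \times Q, \qquad B \coloneqq \bm{B} \times Q, \qquad
H \coloneqq \{(h, \chi_1(h), \ldots, \chi_r(h)) ; h \in \bm{H}\}.
\end{align*}
The projection $\pi \colon X \coloneqq G/H \to \bm{X}$ is a principal
$Q$-bundle, so $X$ is spherical with colors $D_i = \pi^{-1}(\bm{D}_i)$.
The function $f_i(x, t) \coloneqq \bm{f}_i(x) t_i^{-1}$ on $G$ descends to
$X$, where its divisor is $D_i$. The class group of a spherical variety is
generated by the Borel-stable prime divisors, since the open Borel orbit is
a product of copies of $\C$ and $\C^*$. Hence $\Cl(X) = 0$, and we use the
earlier notation for $X$ with these $f_i$.

Away from the colors, $(f_1, \ldots, f_r)$ trivializes $\pi$. So
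$\C(X) = \C(\bm{X})(f_1, \ldots, f_r)$ with algebraically independent $f_i$,
and the $Q$-eigenvectors of weight $d \in \Z^r$ are the $\varphi f^d$ with
$\varphi \in \C(\bm{X})^*$. We extend $\bm{\nu}_l$ to a valuation of $\C(X)$ by
\begin{align*}
\nu_l\Big(\sum_d \varphi_d f^d\Big) \coloneqq \min_d \bm{\nu}_l(\varphi_d),
\qquad \varphi_d \in \C(\bm{X}).
\end{align*}

\begin{lemma}
The valuation $\nu_l$ is $G$-invariant.
\end{lemma}

\begin{proof}
For $\gamma \in G$, the function $c_i(\gamma) \coloneqq (\gamma f_i)/f_i$ is
$Q$-invariant, so it belongs to $\C(\bm{X})$. From
$c_i(\gamma\gamma') = c_i(\gamma) \cdot \gamma c_i(\gamma')$ and the invariance
of $\bm{\nu}_l$ we see that $\bm{\nu}_l \circ c_i \colon G \to \Z$ is a
homomorphism. It vanishes, because $G$ is generated by copies of the divisible
groups $\C$ and $\C^*$. Therefore $\sum_d \varphi_d f^d$ and its translate
$\sum_d (\gamma\varphi_d) c(\gamma)^d f^d$ have the same value.
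\end{proof}

The corresponding vector $u_l$ vanishes on the weights of the $f_i$ and
extends the vector attached to $\bm{Y}_l$. These conditions characterize the
lift used in \cite[Section~3]{gag}, so $p^h$ has the same meaning here as
there.

\begin{theorem}[{\cite[Theorems~3.6 and~3.7]{gag}}]
\label{thm:general}
There is an isomorphism
\begin{align*}
\Rm(\bm{Y}) \cong S(V)[W_1, \ldots, W_n] \big/ \big(p^h ; 0 \ne p \in \I(X)\big)
\end{align*}
under which $S_{ij}$ has degree $[\bm{D}_i]$ and $W_l$ has degree
$[\bm{Y}_l]$. This ring is factorial whenever $\bm{H}$ is connected.
\end{theorem}

\begin{proof}
Let $K$ be the group generated by the $\bm{Y}_l$ and the closures of the
$\bm{D}_i$. It maps onto $\Cl(\bm{Y})$. Each $L(a)$ is the direct sum of its
$Q$-weight spaces, and for $\varphi \in \C(\bm{X})^*$ we have
\[
\varphi f^d \in L(a) \iff
\dv_{\bm{Y}} \varphi + \sum_i d_i \bm{D}_i + \sum_l a_l \bm{Y}_l \ge 0.
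\]
Indeed, on $\bm{X}$ the inequality says that $\varphi f^d \in A$, and along
$\bm{Y}_l$ it says that $\nu_l(\varphi f^d) + a_l \ge 0$. So again
$R = \Sm_K$.

A homogeneous element $\varphi$ of degree $D$ in $\Sm_K$ is a unit exactly
when $D = -\dv \varphi$. Since $\bm{Y}$ has only constant invertible functions,
the degree identifies the homogeneous units modulo $\C^*$ with $K^0$.
The $\tau_k$ are homogeneous because the $g_k$ are $Q$-eigenvectors, so by
Proposition~\ref{prop:ufd} their degrees are a basis of $K^0$. Thus
$\Rm(\bm{Y}) \cong R/(\tau_1 - 1, \ldots, \tau_m - 1)$.

The presentation follows from Propositions~\ref{prop:image}
and~\ref{prop:kernel}. The element $W_l$ has degree $\bm{Y}_l$, and
$\Psi(S_{ij}) = f_{ij}$ has degree $\bm{D}_i$, as it has the $Q$-weight of
$f_i$. The proof of factoriality in Section~\ref{sec:proof} applies unchanged,
since $H \cong \bm{H}$.
\end{proof}

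\section{Examples}
\label{sec:examples}

We revisit two examples from \cite[Section~4]{gag}. In both, $\I(X)$ is
generated by one element $p$. Since $\C[Z]$ is a domain, $\ord$ is additive on
products and $(pp')^h = p^h p'^h$. So $p^h$ generates all relations.

\begin{example}
For $d \ge 3$, the space $X = \SL(d)/\SL(d-1)$ is the quadric
$\sum_j x_j y_j = 1$ in $\C^{2d}$. Here $m = 0$, and we may take the $x_j$ and
the $y_j$ as the bases of $V_1$ and $V_2$. Given an embedding $Y$, the vectors
$a \coloneqq \nu(x_j)$ and $b \coloneqq \nu(y_j)$ do not depend on $j$, and
$a + b \le \nu(1) = 0$. The ring $\Rm(Y) = R$ is generated by
$S_{1j} = x_j W^{-a}$, $S_{2j} = y_j W^{-b}$, and the $W_l$. Multiplying the
equation of $X$ by $W^{-a-b}$ gives the defining relation
\[
S_{11}S_{21} + \dots + S_{1d}S_{2d} = W^{-a-b}.
\]
\end{example}

\begin{example}[{cf.~also \cite[Example~4.2]{arz}}]
Let $q \coloneqq x_1 x_2 - x_3^2$. The complement $\bm{X}$ of the conic
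$q = 0$ in $\Pb^2$ is the quotient of $\SL(2)$ by the normalizer of a maximal
torus. Its only color is the tangent line $x_1 = 0$. We find
$A = \C[x_1, x_2, x_3, q^{-1}]$ and $g_1 = q$.

For $\bm{Y} = \Pb^2$ we have $\nu(x_j) = 0$ and $\nu(q) = 1$, so
$\tau_1 = qW_1^{-1}$. Theorem~\ref{thm:general} returns
$\C[x_1, x_2, x_3, W_1]/(q - W_1)$, a polynomial ring in three variables.

For $\bm{Y} = \bm{X}$ we have $R = A$ and $\tau_1 = q$, and the Cox ring
$\C[x_1, x_2, x_3]/(q - 1)$ is not factorial. The weight of $q$ is twice a
generator of $\X(G)$, so it is not part of a basis. This is the one step of
Section~\ref{sec:proof} which needs $H$ to be connected.
\end{example}

\section{Comparison with earlier approaches}
\label{sec:comparison}

The closest argument is Gagliardi's own \cite[Section~2]{gag}. He builds a fan,
extends the $G$-action to the associated toric variety, and uses Luna--Vust
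theory to identify the closure of $X$ with $Y$. He then proves that this
embedding is neat and applies Hausen's theorem on Cox rings of neatly embedded
varieties \cite[Theorem~2.6]{hausen}.

Our $R$ and $\Psi$ occur in that proof, with $R$ as the ring of functions on an
auxiliary spherical variety $\widehat{Y}$
\cite[Remark~2.9 and Proposition~2.10]{gag}. The highest weight argument, the
computation of the kernel, and the splitting of a torus factor also have
counterparts there, in the proofs of
\cite[Proposition~2.10, Theorems~2.16 and~2.18]{gag}, and we claim no novelty
for them. Our contribution is to identify $R$ at the outset with the algebra
$\Sm_K$ of \eqref{eq:cox}. This removes every step listed in the previous
paragraph, as well as the comparison of valuation cones in
\cite[Section~3]{gag}. The toric construction has other uses: it yields the
tropical description of the valuation cone in \cite[Theorem~1.7]{gag}, which we
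neither use nor reprove.

Brion \cite[Theorems~3.2.3 and~4.3.2]{brion} describes the Cox ring of a
wonderful variety as a Rees algebra, for a filtration defined by the spherical
roots, and reaches other spherical varieties by base change. This relies on
the existence of wonderful completions. The generators in the Main Theorem go
back to his paper; see also \cite[Theorem~4.5.4.6]{adhl}. These treatments
apply highest weight theory to the Cox ring itself, which first has to be given
a group action, either through linearized sheaves (\cite[4.2]{brion},
\cite{vezier}) or through a lifting theorem \cite[Theorem~4.2.3.2]{adhl}.
We avoid this by imposing the relations $\tau_k = 1$, which $G$ does not
preserve, only after generators and relations have been found.

Finally, Rees algebras are a familiar tool for Cox rings of blow-ups
\cite{hkl} and for valuations on finitely generated algebras
\cite[Section~6]{km}. The factoriality of $\Sm_K$ is known for general
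normal varieties (cf.~\cite{bh}, \cite{ekw}, \cite{adhl}), and Arzhantsev
\cite{arz} approaches such statements through the monoid of effective
divisors. Proposition~\ref{prop:ufd} gives a direct proof in the case needed
here.

\end{document}
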